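\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate,tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\pr}[2]{\langle #1\rangle_{#2}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A Tight Bound on Theta-Graphs with $4k+3$ Cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that for every integer $k\ge1$, the worst case spanning ratio of $\theta$-graphs with $4k+3$ cones of aperture $\theta$ is exactly $(1+\sin(3\theta/4))/\cos(3\theta/4)$. Both the upper and the lower bound are new, and this is the first tight bound for an odd number of cones. For seven cones the ratio is $\cot(\pi/7)\approx2.077$, where the best previous upper bound was about $3.514$.

We also show that for every $k\ge1$, the spanning ratios of $\theta$-graphs with $4k+4$ and $4k+5$ cones are strictly smaller than the best known upper bounds. We do not determine their exact values.
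\end{abstract}

\section{Introduction}
Consider a graph on a finite set of points in the plane, with edges weighted by their Euclidean length, and let $\delta(u,w)$ be the length of a shortest path from $u$ to $w$. The \emph{spanning ratio} of the graph is the maximum of $\delta(u,w)/|uw|$. In the $\theta_m$-graph of Clarkson~\cite{Cl} and Keil~\cite{Ke}, each vertex is joined to one vertex in each nonempty cone among $m$ cones of aperture $\theta=2\pi/m$. We write $\rho_m$ for the supremum of its spanning ratio over all point sets.

Ruppert and Seidel~\cite{RS} proved that $\rho_m\le1/(1-2\sin(\theta/2))$ for $m\ge7$. Bonichon et al.~\cite{BGHI} obtained $\rho_6=2$ from a theorem of Chew~\cite{Ch}. Bose, De Carufel, Morin, van Renssen, and Verdonschot~\cite{B} then showed that $\rho_{4k+2}=1+2\sin(\theta/2)$, and gave upper and lower bounds for the other three residues modulo~4. Later work proved $\rho_4\le17$~\cite{T4} and $\rho_5\le5.70$~\cite{T5}, and showed that the directed $\theta_6$-graph has spanning ratio~5~\cite{T6}. To our knowledge, the bounds of~\cite{B} are still the best for $m\ge7$. As noted in~\cite{T6}, the only undirected $\theta$-graphs with known tight bounds are those with $4k+2$ cones.

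In this paper, we settle a second family (see Table~\ref{tab}).

\begin{theorem}\label{main}
For every integer $k\ge1$ and $\theta=2\pi/(4k+3)$,
\[\rho_{4k+3}=\frac{1+\sin(3\theta/4)}{\cos(3\theta/4)}.\]
\end{theorem}

The upper bound (Section~\ref{sec:ub}) is an induction that remembers an empty region and may exchange the two ends of the path. These ideas come from the proofs for $4k+2$ cones~\cite{B} and for the half-$\theta_6$-graph~\cite{BFRV}. For $4k+3$ cones the empty region does not cover a whole side of the next triangle, and we handle this with a hypothesis that records its depth. The lower bound (Section~\ref{sec:lb}) consists of two crossing wedges, each lined with a geometric sequence of gadgets. Geometric sequences with auxiliary vertices also appear in the routing lower bounds of~\cite{B}, but here every path has to be long.

Next, we show that the two remaining upper bounds of~\cite{B} are not tight (Section~\ref{sec:other}). This argument uses compactness and gives no explicit smaller constant. Finally, we compare the families (Section~\ref{sec:cmp}).

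\begin{table}[ht]
\centering
\begin{tabular}{|c||c|c|c|}
\hline
 & Lower bound~\cite{B} & Upper bound~\cite{B} & Exact ratio\\ \hline\hline
$\theta_7$-graph & 2.016 & 3.514 & 2.077\\ \hline
$\theta_{11}$-graph & 1.544 & 1.819 & 1.556\\ \hline
$\theta_{15}$-graph & 1.372 & 1.486 & 1.376\\ \hline
\end{tabular}
\caption{Previous bounds and Theorem~\ref{main}, rounded to three decimals}\label{tab}
\end{table}

\section{Preliminaries}
Divide the plane into $m\ge7$ closed cones of aperture $\theta$ with a common apex, and translate them to every vertex. Within a cone of $u$, a point is \emph{closer} if its projection on the bisector is nearer to $u$. The $\theta_m$-graph has an undirected edge from $u$ to the closest vertex in each nonempty cone. As in~\cite{B}, point sets are in general position: no three vertices are collinear, and no two lie on a line parallel to a cone boundary or perpendicular to a bisector.

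The \emph{canonical triangle} $T_{uw}$ is the part of the cone of $u$ containing $w$ that is at least as close as $w$. Its side through $w$ is its \emph{base}, and the ends of the base are its \emph{corners}. A \emph{$\theta$-routing} step from $u$ towards $w$ follows the edge of $u$ in this cone. Both corners are within distance $2\sin(\theta/2)|uw|<|uw|$ of $w$, so $|vw|<|uw|$ for every $v\in T_{uw}$ other than $u$.

We write points as complex numbers or as pairs $(X,Y)$, and let $\pr{z}{t}=\Re(ze^{-it})$ be the projection of $z$ on direction $t$. A cone is named by its interval of directions. A \emph{standard frame} is an orthonormal frame, of either orientation, in which some bisector points upward. Let $\alpha^*(z)$ be the smallest angle between $z$ and a bisector or a reversed bisector. Thus $\alpha^*(w-u)$ is the smaller of the angles that $uw$ makes with the bisectors of $T_{uw}$ and $T_{wu}$. Throughout, $\psi=\theta/4$ and $s=\sin\psi$.

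\section{Geometric Lemmas}
In this section and the next two, $m=4k+3$. Hence $\pi/2=(4k+3)\psi$ and $\psi\le\pi/14$. In a standard frame, $[-3\psi,\psi]$ is a cone, and the bisectors and their reverses are the odd multiples of $\psi$. In particular $\alpha^*\le\psi$. Define
\[c=\frac{\cos\psi}{(1+s)(1-2s)},\quad \kappa=\frac1{1-2s},\quad g(\alpha)=\kappa\cos\alpha+c\sin\alpha,\quad F(z)=g(\alpha^*(z))\,|z|.\]

\begin{lemma}\label{trig}
The function $g$ is symmetric about $\pi/4-\psi/2>2\psi$ and increasing on $[-2\psi,\pi/4-\psi/2]$. Moreover, $g(-2\psi)=1$, $g(\psi)=(1+\sin3\psi)/\cos3\psi$, $c\cos3\psi\ge1$, and
\begin{equation}\label{id}
g(\beta-\psi)=c\cos\beta+\kappa\sin\beta\qquad\text{for all }\beta.
\end{equation}
\end{lemma}
\begin{proof}
The first statement follows from $c/\kappa=\tan(\pi/4-\psi/2)$. Since $c\cos\psi=(1-s)\kappa$, we have $\kappa\cos\psi-cs=c$ and $\kappa s+c\cos\psi=\kappa$, which is~\eqref{id}. The rest follows by substitution, using $1+\sin3\psi=(1-s)(1+2s)^2$ and $\cos3\psi=(1-4s^2)\cos\psi$. In particular, $c\cos3\psi=(1-s)(1+2s)$.
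\end{proof}

\begin{lemma}\label{steep}
If $z=(X,Y)$ has direction $\beta\in[\psi,\pi/2]$ in a standard frame, then $F(z)\le cX+\kappa Y$.
\end{lemma}
\begin{proof}
Both $\psi$ and $\pi/2$ are odd multiples of $\psi$, so $\alpha^*(z)\le\min\{\beta-\psi,\pi/2-\beta\}$. These two angles sum to $\pi/2-\psi$, so $g$ has the same value at both. Lemma~\ref{trig} gives $g(\alpha^*(z))\le g(\beta-\psi)=c\cos\beta+\kappa\sin\beta$.
\end{proof}

\begin{lemma}\label{empty}
In a standard frame, let $w$ lie in the upward cone of $u$, with $\arg(w-u)\ge\pi/2-\psi$. Let $v$ be the closest vertex to $u$ in this cone. If $\arg(w-v)\in[0,\psi)$, then no vertex of $T_{vw}$ is lower than $v$.
\end{lemma}
\begin{proof}
Let $z\in T_{vw}$, so that $z-v$ lies in the cone $[-3\psi,\psi]$. As $5\psi<\pi/2$, we have $\pr{z-u}{2\psi}\ge\pr{v-u}{2\psi}>0$. We also have $\pr{z-u}{-\psi}\le\pr{w-u}{-\psi}\le0$. Hence $\arg(z-u)\in[\pi/2-\psi,\pi/2+2\psi)$, and $z$ lies in the upward cone of $u$. No vertex of that cone is lower than $v$.
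\end{proof}

\section{Upper Bound}\label{sec:ub}
\begin{theorem}\label{ub}
In the $\theta_{4k+3}$-graph, $\delta(u,w)\le F(w-u)$ for all vertices $u$ and $w$.
\end{theorem}
\begin{proof}
We prove the following two statements by induction on the rank of $|uw|$.
\begin{enumerate}[(A)]
\item $\delta(u,w)\le F(w-u)$.
\item Suppose that $w-u=(X,Y)$ lies in the cone $[-3\psi,\psi]$ of a standard frame, and that no vertex of $T_{uw}$ is more than $h\ge0$ below $w$. Then $\delta(u,w)\le cX+\kappa\max\{h,-Y\}$.
\end{enumerate}
Let $v$ be the closest vertex to $u$ in $T_{uw}$. Either $v=w$, which includes the base case, or both statements hold for $(v,w)$.

\medskip\noindent\textbf{The basic step.} Choose a standard frame in which $T_{uw}$ lies in the upward cone and $v$ is not to the right of $w$. Let $\alpha$ be the angle from the bisector to $uw$, positive to the right. We claim that
\begin{equation}\label{step}
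\delta(u,w)\le g(\alpha)|uw|\qquad\text{if }\alpha\le\psi.
\end{equation}
The right hand side is $\Lambda(w-u)$, where $\Lambda(X,Y)=cX+\kappa Y$ is linear. Since $g\ge1$ on $[-2\psi,2\psi]$, we have $|uv|\le\Lambda(v-u)$. So it suffices to show that $\delta(v,w)\le\Lambda(w-v)$ when $v\ne w$. If $\arg(w-v)\ge\psi$, this follows from (A) and Lemma~\ref{steep}. Otherwise $\arg(w-v)\in[0,\psi)$, and Lemma~\ref{empty} lets us apply (B) with $h=\Im(w-v)$. This proves~\eqref{step}.

\medskip\noindent\textbf{Statement (A).} Exchanging $u$ and $w$ if necessary, we may assume that $|\alpha|=\alpha^*(w-u)\le\psi$. Then (A) follows from~\eqref{step}, since $g(\alpha)\le g(|\alpha|)$.

\medskip\noindent\textbf{Statement (B).} We work in the frame of (B). Let $\alpha$ be the clockwise angle from the bisector $-\psi$ to $w-u$. By~\eqref{id}, $g(\alpha)|uw|=cX-\kappa Y$. If $\alpha\ge0$, then (B) follows from (A). If $\alpha<0$, and either $v=w$ or $\arg(w-v)\le-\psi$, then (B) follows from~\eqref{step}.

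In the remaining case, write $v-u=(X_1,Y_1)$ and $w-v=(X_2,Y_2)$. The second vector has direction $\beta\in(-\psi,\pi/2-\psi]$, and $Y_2\le h$. We have
\[\delta(v,w)\le cX_2+\kappa\max\{h,-Y_2\}.\]
For $\beta<\psi$ this is (B), as $T_{vw}\subseteq T_{uw}$. For $\beta\ge\psi$ it follows from (A) and Lemma~\ref{steep}. Finally, $v-u$ lies in the cone $[-3\psi,\psi]$, so Lemma~\ref{trig} gives both $|uv|\le cX_1$ and $|uv|\le cX_1-\kappa Y_1$. Adding the first bound when the maximum is $h$, and the second otherwise, proves (B).
\end{proof}

Since $F(z)\le g(\psi)|z|$, this gives the upper bound in Theorem~\ref{main}.

\section{Lower Bound}\label{sec:lb}
We construct a point set together with a function $f$ on it. Call a pair $y,z$ \emph{bad} if $|f(y)-f(z)|>|yz|$. We arrange that, apart from a negligible error, no bad pair is an edge. Differences of $f$ then bound path lengths from below.

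Rotate the plane so that the cone boundaries are the multiples of $4\psi$, and put
\[\lambda=2s,\quad D=1-\lambda^2,\quad \omega=\pi/2-3\psi=k\theta,\quad S=\sin3\psi,\quad r^*=13s^2/2.\]
We have $\lambda^2<1/5$, $2.8s<S<\min\{3s,5/8\}$, and $r^*<0.322$. Consequently
\begin{equation}\label{rs}
4s\lambda^2<r^*S<s\qquad\text{and}\qquad r^*>\lambda^2(1+S).
\end{equation}
Also $r^*\cos7\psi<0.072$. Indeed, it is $0$ for $k=1$ and less than $0.0712$ for $k=2$, while $r^*<0.0711$ for $k\ge3$.

The similarity $\sigma(z)=\lambda e^{i\omega}\bar z$ maps cones to cones, and $\sigma^2(z)=\lambda^2z$. Let $a=-1$ and $x_j=\sigma^j(a)$. These points alternate between two rays that meet at the origin (see Figure~\ref{fig}), and
\begin{equation}\label{xs}
x_1-a=De^{-2i\psi},\qquad x_2-a=D,\qquad x_3-x_2=\lambda^2De^{-2i\psi}.
\end{equation}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=7]
\draw[thick] (-.714,0)--(0,0)--(-.277,-.348);
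\draw[thick,gray] (-.714,0)--(-.436,.348)--(-.277,-.348);
\draw[dashed] (-.714,0)--(-.277,-.348);
\foreach \x/\y in {-.714/0,-.277/-.348,-.198/0,-.055/-.069,-.039/0,-.392/.155,-.491/.279}
  \fill (\x,\y) circle (.007);
\node[left] at (-.714,0) {$u$};
\node[below] at (-.277,-.348) {$w=x_1$};
\node[above] at (-.198,0) {$x_2$};
\node[right] at (-.055,-.079) {$x_3$};
\node[above] at (-.039,0) {$x_4$};
\node[right] at (-.392,.155) {$x_2'$};
\node[left] at (-.491,.289) {$x_3'$};
\end{tikzpicture}
\caption{The two wedges for the $\theta_7$-graph, without the auxiliary gadget points}\label{fig}
\end{figure}

\subsection{The Gadgets}
A \emph{gadget} consists of $a$, the points $p=a+re^{3i\psi}$ and $d=a+\ell+i\tan\psi$, and a point $b$ given by the next lemma. We use two gadgets. In $G$ we take $r=0$, so that $p=a$, and $\ell=\tan\psi\tan3\psi$. In $G^*$ we take $r=r^*$ and $\ell=r^*\cos3\psi$.

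\begin{lemma}\label{gadget}
In both gadgets, $b$ can be chosen so that the following hold.
\begin{enumerate}[\rm({G}1)]
\item Every gadget point $z\ne a$ has $\arg(z-a)\in[3\psi,\omega]$ and $0<\Im z<4s$. In $G$ it has $\arg(z-a)\ge\omega-\psi$, and in $G^*$ it has $|az|\ge r^*$.
\item $|ap|\le|ad|<D\sin2\psi$ and $|ab|<D$.
\item Every gadget point $z$ has $\pr{z}{-4\psi}\le\pr{p}{-4\psi}=\pr{b}{-4\psi}$.
\item Every gadget point $z$ has $|az|+|zx_1|\le1+\lambda$, with equality for $z=b$.
\item $\arg(x_1-b)\in(-6\psi,-2\psi)$ and $\pr{b-a}{\pi/2-2\psi}>D\sin2\psi$.
\item $|ad|+|dx_3|\ge1+\lambda^3$.
\end{enumerate}
\end{lemma}
\begin{proof}
We start with $p$ and $d$. In $G$, $\arg(d-a)=\omega$. In $G^*$, the point $d$ is directly above $p$ by~\eqref{rs}. Its value of $\ell$ is larger than in $G$, because $6.5\cos^23\psi\cos\psi>3$. This gives (G1) and (G3) for these points.

For $k=1$, direct evaluation for both gadgets gives $|ad|<0.340<D\sin2\psi$ and $|ad|+|dx_3|>1.094>1+\lambda^3$. For $k\ge2$ we have $s<1/7$ and $\ell\le r^*<\tan\psi$. Hence $|ad|<\sqrt2\tan\psi<D\sin2\psi$ and
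\[|ad|-\ell>(\sqrt2-1)s>16s^3>\lambda^3(1+S).\]
As $|dx_3|\ge\Re(x_3-d)=1-\ell-\lambda^3S$, we obtain (G6).

For $z\in\{p,d\}$ other than $a$, we have $|az|<\lambda D$ and $\angle zax_1\le\pi/2-\psi$. The law of cosines gives $|zx_1|\le D$, so $|az|+|zx_1|<1+\lambda$. The last inequality also holds for $z=a$.

To place $b$, let $\Delta$ be the isosceles triangle with vertices $x_1$, $a$, and $x_1-De^{-6i\psi}$. It contains $p$, and its base has direction $\pi/2-4\psi=\omega-\psi$. The ray from $p$ in this direction leaves $\Delta$ at
\[b^*=x_1-(D-\eta)e^{-6i\psi},\qquad\text{where }\eta=r\cos7\psi/\cos2\psi.\]
Projecting on the ray gives $|ab^*|\ge(2D-\eta)\sin2\psi$, and therefore
\[|ab^*|+|b^*x_1|-(1+\lambda)\ge(1+\lambda)\bigl(\lambda\,[\,2(1-\lambda)\cos\psi-1\,]-\eta\bigr).\]
This is positive. For $k=1$, we have $\eta=0$ and the square bracket exceeds $0.08$. For $k\ge2$, the bracket exceeds $0.41$. Here $\eta/\lambda<0.27$ for $k=2$, and $\eta/\lambda\le13\lambda/8<0.34$ for $k\ge3$. So some point $b$ strictly between $p$ and $b^*$ satisfies $|ab|+|bx_1|=1+\lambda$.

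The triangle $\Delta$ has diameter $D$, and its highest point has height $2D\sin2\psi\cos4\psi<4s$. All claims about $b$ now follow, except the second part of (G5). For this, note that $H=\pr{b-a}{\pi/2-2\psi}$ is the distance from $b$ to the segment $ax_1$, and that $|ab|+|bx_1|\le H+\sqrt{D^2+H^2}$. If $H\le\lambda D$, this is at most $D(1+\lambda+\lambda^2/2)<1+\lambda$, a contradiction.
\end{proof}

\subsection{The Point Set}
A \emph{wedge} is a sequence of \emph{levels} $V_j=\sigma^j(G_j)$, $j\ge0$, where each $G_j$ is $G$ or $G^*$. We write $V_{\ge j}$ for the union of the levels from $j$ on, and define
\[f(\sigma^j(z))=(-\lambda)^j(|az|-1)\qquad(z\in G_j).\]
Let $\Gamma$ be the cone of vectors with direction in $[0,\omega]$. Its nonzero vectors have positive projection on every direction in $(-3\psi,\pi/2)$, a fact we use repeatedly.

\begin{lemma}\label{wedge}
Every wedge has the following properties.
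\begin{enumerate}[\rm(W1)]
\item The levels $V_j,V_{j+2},V_{j+4},\dots$ lie in $x_j+\Gamma$.
\item Odd levels lie strictly below the real axis. Even levels other than $V_0$ have heights in $[0,4s\lambda^2)$.
\item The point $x_2$ is the unique minimizer of $\pr{\cdot}{-2\psi}$ on $V_{\ge1}$, and of $\pr{\cdot}{2\psi}$ on the even levels of $V_{\ge1}$. It also minimizes $\pr{\cdot}{\pi/2-2\psi}$ on $V_{\ge2}$.
\item Every point $y$ satisfies $f(a)+|ay|\le f(y)\le f(x_1)-|x_1y|$. Moreover, $f(y)\ge f(x_2)+|x_2y|$ on $V_{\ge1}$, and $f(y)\le f(x_3)-|x_3y|$ on $V_{\ge2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $\sigma(\Gamma)=\Gamma$, (W1) follows from (G1). For (W2), use (G1) and note that $\Im\sigma(z)\le\lambda(|az|-1)\sin\omega<0$ for every gadget point $z$. Property (W3) follows from (W1) and~\eqref{xs}.

On $V_0$, the first two inequalities of (W4) are the definition of $f$ and (G4). Applying $\sigma$ multiplies $f$ by $-\lambda$, and turns them into $f(x_2)+|x_2y|\le f(y)\le f(x_1)-|x_1y|$ on the next level. Since $f(x_2)=f(a)+|ax_2|$, they hold on all levels by induction. The other two inequalities are the images of the upper one under $\sigma$ and $\sigma^2$.
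\end{proof}

Fix $N\ge4$. Take $G_1=G^*$ and $G_j=G$ for $j\ge2$, and let $W=V_1\cup\dots\cup V_N$. Let
\[u=-\lambda/S\quad\text{and}\quad w=x_1,\qquad\text{so that}\quad w-u=\lambda\cot3\psi\cdot e^{-3i\psi}.\]
The reflection $\tau$ that exchanges $u$ and $w$ has an axis of direction $\omega$, so it maps cones to cones. We denote images under $\tau$ by primes. Our point set is $W\cup W'$, with $f(y')=\lambda-\lambda/S-f(y)$. Thus $f(w)=\lambda$, $f(u)=-\lambda/S$, and
\begin{equation}\label{ratio}
\frac{f(w)-f(u)}{|uw|}=\frac{1+\sin3\psi}{\cos3\psi}.
\end{equation}

If $y$ lies in a cone of $z$, a \emph{blocker} for $y$ is a point in the interior of that cone that is strictly closer than $y$. We say that $y$ is \emph{hidden from} $z$ if it has a blocker in every cone of $z$ that contains it. Two points that are hidden from each other are not adjacent. For now, we allow the following \emph{ties} and their images under $\sigma^j$ and $\tau$. They are removed in Section~\ref{sec:ties}.
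\begin{enumerate}[(T1)]
\item The blocker $x_2$ lies on the boundary of a cone of $a$ or of $u$.
\item A blocker is exactly as close as the point it hides. This happens for $b$ hiding $a$ or $p$, for $d$ hiding $p$, and for $\hat p=\tau(\sigma(p))$, with $p\in G^*$, hiding $u$.
\item The point $a$ lies on the boundary of a cone of $x_1$ in which it has no blocker.
\end{enumerate}
We describe the position of a pair by $\arg(y-z)$, from whichever end we look. The cones of $z$ are the intervals $[4j\psi,(4j+4)\psi]$. Since $\pi\equiv2\psi\pmod{4\psi}$, the cones of $y$ correspond to the intervals $[(4j-2)\psi,(4j+2)\psi]$. In such a cone of $y$, a point is closer if its projection on direction $4j\psi$ is larger.

\subsection{Pairs in the Same Wedge}
\begin{lemma}\label{same}
Up to ties, the points of a bad pair in $W$ are hidden from each other, unless both lie in $V_{N-1}\cup V_N$.
\end{lemma}
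\begin{proof}
After applying a power of $\sigma^{-1}$, the pair is $z\in V_0$ and $y\in V_{\ge0}$, all later levels are copies of $G$, and $x_2$ is present. By (W4), $f(z)-f(y)\le|az|-|ay|\le|zy|$. Hence $y\notin V_0$ and $f(y)-f(z)>|zy|$. By (W4), (G4), and (G6), we have
\[f(y)-f(b)\le|bx_1|-|x_1y|,\qquad f(y)-f(d)\le|dx_3|-|x_3y|\quad\text{if }y\in V_{\ge2}.\]
Also $f(x_2)-f(z)=|ax_2|-|az|$. So badness implies that $z\in\{a,p,d\}$, that $y\ne x_2$, and that $y\in V_1$ if $z=d$.

\medskip\noindent\textbf{Hiding $y$ from $z$.} The projections of $x_1-a$ and $x_2-a$ on direction $\pi/2-4\psi$ are at least $D\sin2\psi>|az|$. By (W1), every $q\in V_{\ge1}$ therefore has $\pr{q-z}{\pi/2-4\psi}>0$. If $z\ne a$, then $z$ is higher than $q$ by (W2) and~\eqref{rs}, so $\arg(q-z)\in(-4\psi,0)$. If $z=a$, then $\arg(q-a)\in(-4\psi,2\psi)$, because $\Im q\ge0$ implies $\Re(q-a)\ge D$ and $\Im q<s<D\tan2\psi$. In both cases $x_2$ is a blocker for $y$ by (W3), up to (T1).

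\medskip\noindent\textbf{Hiding $z$ from $y\in V_{\ge2}$.} Let $q\in\{a,p,d\}$. By (W3), $\pr{y-q}{\pi/2-2\psi}\ge D\sin2\psi-|aq|>0$. By the previous paragraph and (G1), $\pr{y-q}{\pi/2+2\psi}\le\pr{y-a}{\pi/2+2\psi}<0$. So all three points lie in the interior of the cone $[-2\psi,2\psi]$ of $y$. As $\Re d\ge\Re p\ge\Re a$, the point $d$ is a blocker for $z$, up to (T2).

\medskip\noindent\textbf{Hiding $z$ from $y\in V_1$.} Here $\arg(y-z)\in(-4\psi,0)$, so there are two cones to consider.

Suppose that $\arg(y-z)\le-2\psi$. By (G5) and (G2), $\pr{y}{\pi/2-2\psi}\le\pr{z}{\pi/2-2\psi}<\pr{b}{\pi/2-2\psi}$. By (G5) and (W1), $\pr{y-b}{\pi/2-6\psi}>0$. Thus $\arg(y-b)\in(-6\psi,-2\psi)$, and $b$ is a blocker by (G3), up to (T2).

Suppose that $\arg(y-z)\ge-2\psi$. If $y=x_1$, then $z=a$, which is (T3). Otherwise $\arg(y-x_1)\in[0,\psi]$ by (G1), since $V_1$ is a copy of $G$. As $\Re(x_1-a)=D\cos2\psi>|az|$, the point $x_1$ is a blocker.
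\end{proof}

\subsection{Pairs in Different Wedges}
\begin{lemma}\label{cross}
Up to ties, the points of a bad pair $y\in W$, $z\in W'$ are hidden from each other.
\end{lemma}
\begin{proof}
Put $M=1/S-2\lambda$. Then $f(x_2')-f(x_2)=\lambda(1-M)$ and $|x_2x_2'|=\lambda M\cos3\psi$. The product $M(1+\cos3\psi)$ exceeds $1.27$ for $k=1$ and grows with $k$, so $f(x_2')-f(x_2)\le|x_2x_2'|$. By (W4) and its mirror image,
\[f(z)-f(y)\le|x_2x_2'|-|x_2y|-|x_2'z|\le|yz|.\]
Hence $f(y)-f(z)>|yz|$. Similarly, since $2\lambda^2+\tan(3\psi/2)<1$,
\[f(x_3)-f(x_3')=\lambda(2\lambda^2+1/S-1)\le\lambda\cot3\psi=|x_3x_3'|,\]
so (W4) excludes $y\in V_{\ge2}$ together with $z\in V'_{\ge2}$.

By symmetry, we may assume that $z\in V_1'$. We must hide $y$ from $z$. We need to hide $z$ from $y$ only when $y\in V_{\ge2}$, since for $y\in V_1$ this is the mirror image of the first task. Write
\[z=u+\lambda e^{i\omega}(z_0-a)\quad\text{with }z_0\in G^*,\qquad\text{so that}\quad f(z)=f(u)+|uz|.\]

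\noindent\textbf{Case (a): $z=u$.} Here $y\ne x_2$, as $f(x_2)-f(u)=|ux_2|$. We have $|ux_2|=\lambda/S-\lambda^2>0.46$, so $|ux_2|\tan2\psi>0.92s$. As $4s\lambda^2<0.8s$, (W1) and (W2) give $\arg(y-u)\in[-3\psi,2\psi)$. By (W3), $x_2$ hides $y$ from $u$, up to (T1).

Now let $y\in V_{\ge2}$. The point $\hat p=u+i\lambda r^*$ has height less than $0.65s$. So (W3) shows that $\arg(y-u)$ and $\arg(y-\hat p)$ both lie in $(-2\psi,2\psi)$. Thus $\hat p$ hides $u$ from $y$, up to (T2).

\medskip\noindent\textbf{Case (b): $z\ne u$.} Let $\gamma=\arg(z_0-a)\in[3\psi,\omega]$. Then $\Re z\le u$, $\Im z>0$, and $|uz|\ge\lambda r^*$. By~\eqref{rs},
\[f(x_3)-f(z)\le\lambda^3-u-\lambda r^*<-\lambda^3S-u\le\Re(x_3-z).\]
So (W4) excludes $y\in V_{\ge2}$. Hence $y\in V_1$, and $y$ is lower than $z$.

Suppose that $\arg(y-z)\ge-4\psi$. We have $\pr{z-u}{\omega}<\lambda D\cos3\psi<\lambda D\cos2\psi=\pr{x_2-u}{\omega}$. So $\arg(x_2-z)\in(-3\psi,0)$, and $x_2$ is a blocker by (W3).

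Suppose that $\arg(y-z)\le-4\psi$. Projecting on direction $\omega-\psi=\pi/2-4\psi$ gives
\[\lambda\pr{z_0-a}{-\psi}=\pr{z-u}{\omega-\psi}\ge\pr{y-u}{\omega-\psi}\ge\pr{w-u}{\omega-\psi}=\lambda s\cot3\psi.\]
We claim that $\gamma>\omega-2\psi$. Otherwise $\cos(\gamma+\psi)/\cos(\gamma+4\psi)\le\sin4\psi/\sin\psi<4$, and (G3) gives $\pr{z_0-a}{-\psi}\le4r^*\cos7\psi$. This bound is $0$ for $k=1$, and less than $0.288<\frac13\cos3\psi<s\cot3\psi$ for $k\ge2$, a contradiction.

It follows that $\arg(u-z)=\omega+\gamma-\pi\in(-8\psi,-6\psi]$. Since $\arg(y-u)\in[-3\psi,0)$, the point $y$ lies in the cone $[-8\psi,-4\psi]$ of $z$, and $u$ is a blocker for it.
\end{proof}

\subsection{Removing the Ties}\label{sec:ties}
\begin{theorem}
The worst case spanning ratio of the $\theta_{4k+3}$-graph is at least $(1+\sin3\psi)/\cos3\psi$.
\end{theorem}
\begin{proof}
Choose $0<\varepsilon_2\ll\dots\ll\varepsilon_N\ll\varepsilon\ll1$, each sufficiently small in terms of $N$ and of the next one. We modify each gadget before applying $\sigma^j$, and mirror the result to obtain $W'$. Every new point inherits the value of $f$ from its original.

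First, move $p$ (in $G^*$ only), $d$, and $b$ to the right by $\varepsilon$, $2\varepsilon$, and $3\varepsilon$. This makes the blockers in (T2) strictly closer. In particular, $\hat p$ moves in direction $\omega$, so its real part increases.

Second, on each level $j\ge2$, replace $a$ by the two points $a+\varepsilon_j(-1\pm i)$. In (T1), each of the two cones now contains a copy of $x_2$ in its interior. In (T3), both copies of $x_1$ are displaced by vectors of direction $\omega+\pi\pm\pi/4$, whose projection on $\pi/2-2\psi$ is negative. So the copies of $a$ lie only in the cone $[-6\psi,-2\psi]$ of these points, where $b$ hides them.

All other blockers survive a small perturbation, and no point enters a cone that did not contain its original. A last, much smaller perturbation yields general position.

By Lemmas~\ref{same} and~\ref{cross}, every edge $yz$ now satisfies $|f(y)-f(z)|\le|yz|+O(\varepsilon)$, except for $O(1)$ edges within the last two levels of a wedge. On those edges $|f(y)-f(z)|=O(\lambda^N)$. A shortest path has $O(N)$ edges, so
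\[\delta(u,w)\ge f(w)-f(u)-O(\lambda^N+N\varepsilon).\]
Letting $\varepsilon\to0$ and then $N\to\infty$, the theorem follows from~\eqref{ratio}.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\section{The Two Remaining Families}\label{sec:other}
In this section $m\in\{4k+4,4k+5\}$ and $\varphi=\theta/2$. We define $g$ and $F$ as before, but with
\[c=\frac1{\cos\varphi-\sin\varphi}\ \ (m=4k+4),\qquad c=\frac{\cos\psi}{\cos2\psi-\sin3\psi}\ \ (m=4k+5),\]
and $\kappa=(1+c\sin\varphi)/\cos\varphi$. Bose et al.~\cite[Sections 4.3 and 4.4]{B} proved that $\delta(u,w)\le F(w-u)$. Hence $\rho_m\le\bar\rho$, where $\bar\rho=g(\varphi)=(1+\sin\theta)/\cos\theta$ for $m=4k+4$, and $\bar\rho=g(\psi)=c$ for $m=4k+5$.

\begin{theorem}\label{strict}
For every $k\ge1$ and $m\in\{4k+4,4k+5\}$, we have $\rho_m<\bar\rho$.
\end{theorem}

We first identify the steps for which the bound $F$ loses nothing. For $z$ in a cone, let $\|z\|\ge|z|$ be its projection on the bisector divided by $\cos\varphi$. This is additive within a cone.

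\begin{lemma}\label{equal}
Let $y-x$ lie in the upward cone, at angle $\alpha\ge0$ to the right of the bisector, with $\alpha=\psi$ if $m=4k+5$. For $v\in T_{xy}$, let $\beta$ be the angle between $vy$ and the horizontal. Then $\|v-x\|+F(y-v)\le F(y-x)$.

If equality holds and $v\ne x$, then $v$ lies on the left side of $T_{xy}$, or on either side if $\alpha=0$. Moreover, $\beta=0$ if $m=4k+5$, while $\beta\le\varphi$ or $\beta\ge\pi/2-\varphi$ if $m=4k+4$.
\end{lemma}
\begin{proof}
Let $y-v=(X,Y)$. We claim that $F(y-v)\le c|X|+\kappa Y$. For $m=4k+4$, we have $\kappa=c$ and $\alpha^*(y-v)\le\min\{\beta,\pi/2-\beta\}$, with equality exactly when this minimum is at most $\varphi$. For $m=4k+5$, the claim is an equality when $\beta\ge\pi/2-\psi$. The function $c\cos\beta+\kappa\sin\beta$ equals $c=\bar\rho$ at $\beta=0$ and $\beta=\pi/2-\psi$, and is larger in between.

If $X\ge0$, add the inequality $\|v-x\|\le c\Re(v-x)+\kappa\Im(v-x)$, which is an equality only on the left side. The sum is $g(\alpha)|xy|=F(y-x)$. If $X<0$, the mirrored inequality gives $g(-\alpha)|xy|$, which is smaller unless $\alpha=0$. Finally, points $v\ne x$ of the left side have $\beta<\pi/2-\alpha$.
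\end{proof}

Suppose that $\rho_m=\bar\rho$. Take point sets $P_n$ with vertices $u_n\to u$ and $w_n\to w\ne u$ whose graph distance tends to $\bar\rho|uw|$. After passing to a subsequence, $P_n$ converges to a closed set $P$, in the sense that $P$ is the set of both the limits and the accumulation points of vertices. Graph distances are $\bar\rho$-Lipschitz in each argument. So we may also assume that they converge to a metric $\delta$ on $P$, with $\delta(x,y)\le F(y-x)$.

Call a pair of distinct points of $P$ \emph{tight} if equality holds and, for $m=4k+5$, also $\alpha^*=\psi$. The pair $(u,w)$ is tight. Given a tight pair $(x,y)$ and a cone containing $y-x$, a \emph{move} of $x$ is a point $v\in P\cap T_{xy}$, $v\ne x$, with $\delta(x,v)\le\|v-x\|$. A move gives equality in Lemma~\ref{equal}, and $(v,y)$ is again tight. We call it a \emph{jump} if $\beta\le\varphi$, and a \emph{slide} otherwise. There are no slides if $m=4k+5$ or $\alpha=\varphi$. A triangle is \emph{empty} if its interior misses $P$.

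\begin{lemma}\label{moves}
For every tight pair $(x,y)$, there is a cone containing $y-x$ in which $x$ has either a slide, or a jump $v$ with $T_{xv}$ empty. For $m=4k+4$, the same holds for $y$ in the opposite cone. If in that case neither point has a slide, then $P$ also misses the points of the segment $xy$ that lie strictly between the bases of the two empty triangles.
\end{lemma}
\begin{proof}
Take vertices $x_n\to x$ and $y_n\to y$, and fix small disks around $x$ and $y$. We pass to subsequences where needed.

If $y-x$ is interior to a cone, follow $\theta$-routing from $x_n$ towards $y_n$ until it leaves the disk. All steps use this cone. So the first vertex outside the disk tends to a move $v$, and its predecessor tends to $x$ or to a slide. If there is no slide, the empty triangle of the last step tends to $T_{xv}$. The same argument applies to $y$, and the last claim is then immediate.

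If $y-x$ lies on a cone boundary, then $m=4k+4$ and $\delta(x,y)=\bar\rho|xy|$. Take $\theta$-routing steps from either end towards the current other end, for as long as both ends stay in their disks. Each step makes an angle of at most $\theta$ with the current segment, and $\bar\rho\cos\theta>1$. So a step of length $t$ shortens the segment by at least $t/\rho'$, for a fixed $\rho'<\bar\rho$. Tightness forces the total length of these steps to tend to $0$.

We may therefore assume that the first steps from both $x_n$ and $y_n$ leave the disks. Their limits are jumps with empty triangles. Between their bases, the two triangles in $P_n$ cover opposite sides of $x_ny_n$, which gives the last claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{strict} for $m=4k+5$]
Let $|uw|=1$, with $w$ at angle $\psi$ to the right of the upward bisector of $u$. By Lemmas~\ref{equal} and~\ref{moves}, $T_{uw}$ is empty and its left corner forms a tight pair with $w$. This corner is the image of $u$ under a clockwise rotation by $\pi/2-\psi$ about $w$ and a scaling by $L=\sin3\psi/\cos2\psi<0.54$. The rotation maps cones to cones, so the argument repeats.

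After four steps we find that $w+L^4e^{i(3\psi-\pi/2)}\in P$. This point is below $w$ and to its right. Its distance to the right side of $T_{uw}$ is $\sin\psi-L^4\sin5\psi>0$. So it is interior to $T_{uw}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{strict} for $m=4k+4$]
Call a tight pair $(x,y)$ \emph{rigid} if $x$ has no slide, and either $\alpha=0$ or $y$ has no slide. Consider a rigid pair with $x=0$ and $y=\tan\alpha+i$. Let the jump $v$ of Lemma~\ref{moves} lie on the left side of $T=T_{xy}$. The triangle of any jump of $x$ or $y$ has height at least
\[h_0=\cos(\alpha+\varphi)\cos\varphi/\cos\alpha\ge\cos\theta>2/3.\]
Let $I$ be the segment from $v$ in direction $-\varphi$ to the vertical line through $y$, with $v$ removed. It ends at most $2(1-h_0)<h_0$ below $y$. So Lemma~\ref{moves} shows that $I$ misses $P$.

\medskip\noindent\textbf{The jump $v$ is a corner of $T$.} Otherwise $0<\beta\le\varphi$, and we apply Lemma~\ref{moves} to $(v,y)$. In the cone $[-\varphi,\varphi]$, all moves of $v$ would lie on $I$. So $\beta=\varphi$ and the cone is $[\varphi,3\varphi]$. Then $y$ has a jump $q=y-te^{3i\varphi}$ with $|vy|\cos\theta\le t\le|vy|$.

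The point $q$ is lower than $v$, since $\cos\theta\sin3\varphi>\sin\varphi$. It is strictly to the right of the left side of $T$, since $v$ is the point of that side nearest to $y$. As $3\varphi\le\pi/2-\alpha$, it is interior to $T_{xv}$ or lies on the segment $xy$. The former contradicts emptiness. The latter gives $\delta(x,y)\le F(q-x)+|qy|<F(y-x)$. So $v$ is a corner and $T$ is empty.

\medskip\noindent\textbf{There is a rigid pair $(\tilde v,y)$ that jumps to the upper corner of $T_{vy}$.} The moves of $v$ avoid $I$, so they lie on the upper side of $T_{vy}$. If $v$ has no slide, take $\tilde v=v$. Otherwise, let $\tilde v$ be its farthest slide, which itself has no slide. A slide of $y$ towards $\tilde v$ would lie in direction $\pi+\varphi$ from $y$, at distance at most $|vy|/(2\cos\varphi)$. This is less than the distance $|vy|\cos\varphi$ from $y$ to the left side of $T$, so the slide would be interior to $T$. Hence $(\tilde v,y)$ is rigid.

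If its cone were not $[-\varphi,\varphi]$, it would be $[-3\varphi,-\varphi]$. The jump of $\tilde v$ would then lie within distance $|vy|\tan\varphi$ of $y$, in a direction between $-\pi/2-3\varphi$ and $-\pi/2-2\varphi$. This is again interior to $T$. So the jump lies on the upper side of $T_{vy}$. By the previous step, applied to $(\tilde v,y)$, it is the upper corner.

\medskip
The pair $(u,w)$ has $\alpha=\varphi$ and is therefore rigid. Scale $T_{uw}$ to height $1$ and iterate the two steps. We find points of $P$ directly to the left of, above, to the right of, and below $w$, at distances $2\tan^j\varphi$ for $j=1,2,3,4$. Since $2\tan^4\varphi<\cos\theta$, the last one is interior to the empty triangle given by the jump of $w$ towards $u$. This is a contradiction.
\end{proof}

\section{Comparison}\label{sec:cmp}
Bose et al.~\cite{B} showed that $\rho_{4k+2}<\rho_{4k+4}$, so that additional cones can increase the spanning ratio. Theorem~\ref{main} shows that a single additional cone can do so, and that the effect also occurs between odd numbers of cones.

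\begin{corollary}
We have $\rho_6<\rho_7$, and $\rho_{4k+3}<\rho_{4k+4}$ for all $k\ge1$. For all sufficiently large $k$, also $\rho_{4k+3}<\rho_{4k+5}$.
\end{corollary}
\begin{proof}
The first inequality is $2<\cot(\pi/7)$. Let $m=4k+3$, $t_0=\tan(3\pi/(4m))$, and $t=\tan(\pi/(m+1))$. Then $t_0\le6t/7$ and $t<1/2$, so
\[\rho_m=1+\frac{2t_0}{1-t_0}\le1+\frac{12t}{7-6t}<1+2t+2t^2.\]
The last expression is the lower bound on $\rho_{m+1}$ from~\cite[Section 5.2]{B}.

Next, $\rho_m=1+\frac{3\pi}{2m}+\frac{9\pi^2}{8m^2}+O(m^{-3})$. The lower bound of~\cite[Section 5.3]{B} expands to $\rho_{m+2}\ge1+\frac{3\pi}{2(m+2)}+\frac{21\pi^2}{8m^2}-O(m^{-3})$. Hence $\rho_{m+2}-\rho_m\ge\frac{3\pi(\pi-2)}{2m^2}-O(m^{-3})$, which is positive for large $m$.
\end{proof}

\section{Conclusion}
We determined the spanning ratio of the $\theta_{4k+3}$-graph for every $k\ge1$. Together with~\cite{B}, this settles two of the four families with at least six cones. For $4k+4$ and $4k+5$ cones the exact ratios remain open. Theorem~\ref{strict} shows that no construction can match the known upper bounds for these families, and an explicit version of it would be a natural next step. It also remains open whether a local routing algorithm can achieve the ratio of Theorem~\ref{main}, since the paths in our upper bound are built from both ends.

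\end{document}
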